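\documentclass[12pt,reqno,twoside,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cs}{\mbox{\upshape C}\ensuremath{{}^*}}
\newcommand{\Kahler}{K\"ahler}
\newcommand{\db}{\bar\partial}
\newcommand{\nb}{\bar\nabla}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

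\title{A Quantization Functor for K\"ahler-Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins proposed quantizing a Poisson manifold by a polarized convolution algebra of its symplectic groupoid, with the aim of making quantization a functor to \cs-algebras. I construct such a functor on compact \Kahler-Poisson manifolds with non-negative Poisson tensor, allowing arbitrary singularities and all holomorphic Poisson maps. The quantization maps are natural and completely positive. They form a second order strict deformation quantization exactly when the Bohr-Sommerfeld leaves become dense. The proof rests on two facts. The symplectic leaves of such a manifold are automatically complete with uniformly bounded curvature, and the half-form correction makes the second order term of a Toeplitz product natural.
\end{abstract}
\maketitle

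\section{Introduction}
Geometric quantization turns a compact \Kahler\ manifold into a sequence of matrix algebras, and the theorem of Bordemann, Meinrenken and Schlichenmaier \cite{bms} shows that these converge back to the manifold. One would like to do the same with a Poisson manifold, whose symplectic leaves may be noncompact, dense, and of varying dimension. One would also like maps of Poisson manifolds to become homomorphisms of algebras. In this paper I show that both can be done for a large class of singular Poisson manifolds.

\subsection{The Groupoid Programme}
Following ideas of Karas\"ev, Weinstein and Zakrzewski, Hawkins \cite{haw} proposed a recipe. Integrate the Poisson manifold to a symplectic groupoid, prequantize and polarize it, and form a convolution algebra of polarized half-forms. He gave a definition of the algebra for strongly admissible polarizations, and left three questions among others. What is the algebra in general? Is it a strict deformation quantization? Are Poisson maps that respect the polarizations quantized by homomorphisms? He described the last of these as the central ambition of the programme.

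His general source of complex polarizations \cite[\S8.3]{haw} is a \emph{\Kahler-Poisson} structure, that is, a Poisson tensor of type $(1,1)$ on a complex manifold. Unless its rank is constant, the polarization is not strongly admissible, and so even the algebra was missing. I treat the three questions for these structures, assuming that the Hermitian form defined by the Poisson tensor is non-negative. This is the analogue of using a positive \Kahler\ polarization.

\subsection{Results}
Let $\mathsf{KP}$ be the category of compact, non-negative \Kahler-Poisson manifolds and holomorphic Poisson maps. I allow the complex structure to exist only along a foliation (Def.~\ref{KP}). The objects include all compact \Kahler\ manifolds, all singular holomorphic foliations by curves on compact complex manifolds, and all compact regular Poisson manifolds of rank $2$. Each object carries explicit bidifferential operators $\Gamma$ and $B$, defined in \eqref{Gamma} and \eqref{B}, with $\{f,g\}=i\Gamma(f,g)-i\Gamma(g,f)$.

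A symplectic leaf $(Y,\omega)$ is \emph{Bohr-Sommerfeld} at $\hbar$ if every sphere $\sigma:S^2\to Y$ satisfies
\begin{equation}\label{BS}
\frac1{2\pi\hbar}\int_\sigma\omega-\frac12\langle c_1(Y),\sigma\rangle\in\Z .
\end{equation}
I say that these leaves \emph{become dense} along a sequence $I$ of values $\hbar\to0$ if every nonempty open set meets one of them for all small $\hbar\in I$.

\begin{thm}\label{main}
For each $\hbar>0$ there is a contravariant functor $\A_\hbar$ from $\mathsf{KP}$ to the category of \cs-algebras and $*$-homomorphisms, with unital, completely positive maps $Q_\hbar:\C(M)\to\A_\hbar(M)$ whose images generate, such that:
\begin{enumerate}
\item For every morphism $\Phi:M\to N$ and $f\in\C(N)$,
\[ \A_\hbar(\Phi)\,Q_\hbar(f)=Q_\hbar(f\circ\Phi). \]
\item For $f,g\in\C^\infty(M)$, as $\hbar\to0$,
\[ \bigl\lVert Q_\hbar(f)Q_\hbar(g)-Q_\hbar\bigl(fg-\hbar\,\Gamma(f,g)+\tfrac{\hbar^2}2B(f,g)\bigr)\bigr\rVert=O(\hbar^{5/2}). \]
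\item Along a sequence $I$, the limit $\norm{Q_\hbar(f)}\to\sup\abs f$ holds for all $f$ if and only if the Bohr-Sommerfeld leaves become dense.
\item The Bohr-Sommerfeld leaves do become dense if $M$ is integrable and \eqref{BS} holds, for all $\hbar\in I$, on the spheres with trivial monodromy.
\end{enumerate}
\end{thm}

Under the condition in (3), the algebras form a continuous field over $I\cup\{0\}$ with fiber $\C(M)$ at $0$. This is a strict deformation quantization of order $2$ in the sense of \cite{haw2}. A morphism between two such manifolds gives a homomorphism of continuous fields whose classical limit is $\Phi^*$. The hypothesis in (4) is the prequantization condition for the symplectic groupoid \cite{c-z}, shifted by half-forms.

The functor has the expected values. For a simply connected \Kahler\ manifold it gives the usual matrix algebra, and for the zero Poisson structure it gives $\C(M)$ (Prop.~\ref{values}). For small $\hbar$, the algebra $\A_\hbar(M)$ has a \emph{reduced} quotient which consists of polarized sections over the Bohr-Sommerfeld part of the symplectic groupoid, multiplied by convolution. In that quotient, products have an asymptotic expansion to all orders (Thm.~\ref{reduced}).

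No hypothesis is made about how the Poisson tensor degenerates. This is possible because of the following geometrical fact.

\begin{thm}\label{geometry}
Every symplectic leaf of a compact, non-negative \Kahler-Poisson manifold is a complete \Kahler\ manifold. Each covariant derivative of the curvature is bounded by a constant that does not depend on the leaf.
\end{thm}

These results do not cover the whole programme. I prove nothing here about indefinite or real polarizations, or about Poisson manifolds without a polarization. Section~\ref{Outlook} lists the other limitations.

\subsection{Earlier Work}
Toeplitz quantization has been extended from compact \Kahler\ manifolds to their coverings by Hawkins \cite{haw3}, and to symplectic manifolds of bounded geometry by Kordyukov \cite{kor}. Cren, Lescure and Mohsen \cite{clm} use groupoid Toeplitz operators to construct star products when the Poisson structure comes from a symplectic Lie algebroid. In these settings uniform geometry is part of the hypothesis. Here it has to be proved, and no bound on the injectivity radius is used. On the formal side, Karabegov \cite{kar,kar2} studied star products on \Kahler-Poisson manifolds, and the problem of extending them smoothly across the singular set.

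Functorial quantization has been proposed by Landsman \cite{lan}, with bimodules and $KK$-classes as morphisms; see also \cite{fei}. The morphisms here are maps and homomorphisms. The idea of completing the algebra in representations coming from symplectic realizations was suggested in \cite[\S5.5]{haw}.

Several of the tools are borrowed. The proof of Theorem~\ref{geometry} rescales and inducts on dimension in the manner of Fefferman and Phong \cite{f-p}. Estimating Toeplitz products by H\"ormander's method is a familiar technique, and the first coefficients of the product on a compact \Kahler\ manifold are known \cite{m-m}. Charles \cite{cha} showed that half-forms improve the dependence of quantization on the complex structure, which is closely related to Lemma~\ref{Bochner} below.

\subsection{Synopsis}
Section~\ref{Prelim} fixes notation and states three standard analytic facts. Section~\ref{Leaves} proves Theorem~\ref{geometry}. In Section~\ref{Toeplitz}, I expand the product of Toeplitz operators with a remainder that depends only on curvature bounds, and identify the second order term. The functor is constructed and Theorem~\ref{main} is proved in Section~\ref{Algebra}. Section~\ref{Examples} gives examples.

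\section{\Kahler-Poisson Preliminaries}\label{Prelim}
Let $M$ be foliated by complex manifolds. It has local coordinates $(z,\tau)\in\co^m\times\R^d$, with transition maps of the form $(z'(z,\tau),\tau'(\tau))$, where $z'$ is holomorphic in $z$. I call a smooth map between such manifolds \emph{holomorphic} if it has this same local form. The case $d=0$ is that of a complex manifold. The sets of constant $\tau$ are \emph{plaques}, and the word ``leaf'' always refers to a symplectic leaf. Repeated indices are summed, except in Section~\ref{Leaves}.

\begin{definition}\label{KP}
A \emph{\Kahler-Poisson structure} on $M$ is a smooth Hermitian tensor $h^{j\bar k}$ along the plaques such that, with
\begin{equation}\label{Gamma}
\Gamma(f,g):=h^{j\bar k}\,\partial_jf\,\db_kg ,
\end{equation}
the formula $\{f,g\}:=i\Gamma(f,g)-i\Gamma(g,f)$ defines a Poisson bracket. It is \emph{non-negative} if the matrix $h$ is positive semidefinite everywhere.
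\end{definition}

I assume non-negativity from now on. Each leaf $Y$ is then an immersed complex manifold, locally contained in a plaque. It carries a \Kahler\ metric characterized by
\begin{equation}\label{metric}
\langle dz^c,dz^d\rangle=h^{c\bar d} .
\end{equation}
A \Kahler\ manifold is the case where $d=0$ and $h$ is invertible.

Define $\Delta:=h^{j\bar k}\partial_j\db_k$ and
\begin{equation}\label{B}
B(f,g):=\Delta\Gamma(f,g)-\Gamma(\Delta f,g)-\Gamma(f,\Delta g)
-h^{j\bar l}h^{k\bar m}\,\partial_k\db_lf\;\partial_j\db_mg .
\end{equation}
A holomorphic map $\Phi$ is Poisson precisely when $T\Phi$ carries $h$ to $h$. Pulling back by $\Phi$ commutes with $\partial$ and $\db$. So $\Gamma$, $\Delta$ and $B$ are globally defined smooth operators, and they are \emph{natural}: they commute with pulling back by holomorphic Poisson maps.

On a \Kahler\ manifold, I write $\nabla$ and $\nb$ for the $(1,0)$ and $(0,1)$ parts of a covariant derivative. Bounds on derivatives of the curvature $\Rm$, and $\C^k$ norms, refer to the full covariant derivative. I will use three standard facts.

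\medskip\noindent\textbf{Glaeser's inequality.} If $F\ge0$ on the unit ball, then $\abs{dF}\le C\sqrt F$ on the ball of radius $\frac12$. The constant depends only on the $\C^2$ norm of $F$.

\medskip\noindent\textbf{Charts.} Suppose that a ball of radius $r_0$ about $x$ in an $n$-dimensional \Kahler\ manifold is relatively compact, and that $\Rm$ and its first $k\ge0$ derivatives are bounded there by $R$. Then there is a holomorphic immersion of a Euclidean ball of radius $r$ into it, centered at $x$, in which the metric is uniformly equivalent to the Euclidean one and bounded in $\C^{k+1,\alpha}$. Here $r$, $\alpha>0$ and the bounds depend only on $n,k,R,r_0$. To see this, pull back by the exponential map, take harmonic coordinates \cite{j-k}, and apply the Newlander-Nirenberg theorem with H\"older estimates \cite{n-w}. Compare \cite[\S1]{t-y}.

\medskip\noindent\textbf{The Bochner-Kodaira formula.} (See \cite{dem}.) Let $E$ be a Hermitian holomorphic line bundle over a complete \Kahler\ manifold, with curvature $\theta$, regarded as a Hermitian endomorphism. The Dolbeault Laplacian is essentially self-adjoint, and on $E$-valued $(0,1)$-forms
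\begin{equation}\label{BK}
\Box=\nb^*\nb+\theta+\Ric .
\end{equation}
Let $\Pi$ be the projection onto the holomorphic $L^2$ sections. If \eqref{BK} is bounded below by a positive constant, then $(1-\Pi)u=\db^*\Box^{-1}\db u$ whenever $u$ and $\db u$ are in $L^2$.

\section{The Leaves}\label{Leaves}
In this section $h$ is a non-negative \Kahler-Poisson tensor on the unit ball $\B\subset\co^m$, with $\norm h_{\C^k}\le a_k$ for all $k$. The symbol $\lesssim$ and the word ``bounded'' refer to constants depending only on $m$ and the $a_k$. A compact $M$ is covered by finitely many charts, on whose plaques such bounds hold uniformly.

\subsection{Curvature}
Let $\sigma_n(h)$ be the $n$th elementary symmetric function of the eigenvalues of $h$.

\begin{lem}\label{curv}
On the part of an $n$-dimensional leaf $Y$ lying in $\frac12\B$, both $\abs\Rm$ and $\abs{d\log\sigma_n(h)}$ are bounded, as measured in the metric of $Y$.
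\end{lem}
\begin{proof}
Fix $p\in Y\cap\frac12\B$. After a unitary change of coordinates, $h(p)$ is diagonal with entries $x_c^2$, where $x_c>0$ for $c\le n$ and $x_c=0$ otherwise. The vectors $e_a:=x_a\partial_a$, $a\le n$, are a unitary frame for $T^{1,0}_pY$. Apply Glaeser's inequality to the functions $h(v,v)$ for $v=dz^c$, $dz^d$, $dz^c+dz^d$ and $dz^c+i\,dz^d$. This gives
\[ \abs{dh^{c\bar d}}\lesssim x_c+x_d \]
at $p$, in the Euclidean norm.

Let $H^c_{ab}:=(\nabla\nabla z^c)(e_a,e_b)$ be the Hessian of the holomorphic function $z^c|_Y$. It is symmetric in $a$ and $b$. Differentiating \eqref{metric} along $e_a$ gives
\begin{equation}\label{H0}
x_bH^c_{ab}=x_a\,\partial_ah^{c\bar b} .
\end{equation}
Hence
\begin{equation}\label{H1}
\abs{H^c_{ab}}\lesssim x_a\,(1+x_c/x_b) .
\end{equation}
By symmetry, we may apply this with $x_a\le x_b$, and so
\begin{equation}\label{H2}
\abs{H^c_{ab}}\lesssim x_c+\min(x_a,x_b) .
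\end{equation}
From \eqref{H0} and \eqref{H2},
\[ e_a\log\sigma_n(h)=\sum_{c\le n}\frac{x_a\,\partial_ah^{c\bar c}}{x_c^2}=\sum_{c\le n}\frac{H^c_{ac}}{x_c} \]
is bounded. (The entries with $c>n$ do not contribute, since $dh^{c\bar c}=0$ at $p$.)

Now apply $\partial\db$ to \eqref{metric}. The forms $dz^c$ are holomorphic sections of the cotangent bundle of $Y$, so for $a,b,c,d\le n$,
\begin{equation}\label{Gauss}
x_ax_b\,\partial_a\db_bh^{c\bar d}=\sum_{r\le n}H^c_{ar}\overline{H^d_{br}}+x_cx_d\,R_{a\bar bd\bar c} .
\end{equation}
The curvature is symmetric under $a\leftrightarrow d$ and under $b\leftrightarrow c$. To bound it, we may therefore assume that $x_a\le x_d$ and $x_b\le x_c$. The left side of \eqref{Gauss} is then $\lesssim x_cx_d$. So is each term of the sum, as follows.
\begin{itemize}
\item If $x_r\le\min(x_c,x_d)$, apply \eqref{H2} to both factors.
\item If $x_r\ge\max(x_c,x_d)$, then \eqref{H1} bounds the product by a multiple of $x_ax_b$.
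\item If $x_c\le x_r\le x_d$, then $\abs{H^c_{ar}}\lesssim x_r$ by \eqref{H2}, and $\abs{H^d_{br}}\lesssim x_bx_d/x_r$ by \eqref{H1}.
\item If $x_d\le x_r\le x_c$, exchange the roles of the two factors.
\end{itemize}
Dividing \eqref{Gauss} by $x_cx_d$ bounds the curvature.
\end{proof}

\begin{lem}\label{complete}
A path of finite length in $Y$ that remains in $\frac12\B$ converges in $Y$.
\end{lem}
\begin{proof}
By Lemma~\ref{curv}, $\sigma_n(h)$ has a positive lower bound along the path. The eigenvalues are bounded above, so the least nonzero eigenvalue has a positive lower bound too. The path is therefore an integral curve of a linear combination of the Hamiltonian vector fields of the real coordinates, with coefficients that are integrable in time. Such a flow preserves each leaf and is continuous there up to the final time.
\end{proof}

Since $\abs{dz}$ is bounded on $Y$, a leafwise ball of some definite radius about a point of $\frac14\B$ stays in $\frac12\B$. By Lemma~\ref{complete}, it is relatively compact in $Y$.

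\subsection{Derivatives of the Curvature}
\begin{prop}\label{higher}
Every covariant derivative of the curvature of the leaf through $0$ is bounded at $0$.
\end{prop}
\begin{proof}
I use induction on the dimension $n$ of the leaf $Y$, for all $m$ and all sequences $(a_k)$ at once. The case $n=0$ is trivial.

\emph{Rescaling.} Let $\lambda>0$ be the largest eigenvalue of $h(0)$, and $\delta:=\min(1,\sqrt\lambda)$. The tensor $\delta^{-2}h(\delta z)$ is the pull-back of $h$ by a dilation, so its leaves are locally isometric to those of $h$. It has bounded derivatives on $\B$. This is clear in order $2$ and above, and in lower order it follows from Glaeser's inequality at $0$. After a unitary change of coordinates, we may thus assume that $h^{1\bar1}(0)\ge1$. Then $h^{1\bar1}\ge\frac12$ on a ball of definite radius.

\emph{Slices.} In that ball, each slice $z^1=\zeta$ carries the Dirac bracket, given by
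\[ h^{a\bar b}-h^{a\bar1}h^{1\bar b}/h^{1\bar1},\qquad a,b\ge2 . \]
This is a non-negative \Kahler-Poisson tensor with bounded derivatives. Its leaves are locally the intersections of the original leaves with the slice, with their induced metrics. Apply the inductive hypothesis, after a fixed dilation, at each point near $0$. It shows that the hypersurfaces $Y\cap\{z^1=\zeta\}$ have all derivatives of their curvature bounded.

\emph{Coordinates.} Lemmas \ref{curv} and \ref{complete} give a holomorphic chart for $Y$ of definite size, centered at $0$, in which the metric is bounded in $\C^{1,\alpha}$. In what follows I shrink it by definite amounts without comment. The functions $z^c$ are bounded and holomorphic in the chart, so all their derivatives are bounded. Since $\abs{dz^1}\ge1$ at the center, we can take the chart to be a polydisc with coordinates $(\zeta,v)\in\co\times\co^{n-1}$, where $\zeta=z^1$. Choose a \Kahler\ potential $F$ that is bounded in $\C^{3}$.

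For fixed $\zeta$, the metric $F_{a\bar b}$ in the variables $v$ is bounded in $\C^{1,\alpha}$, and its Ricci tensor has bounded covariant derivatives. In holomorphic coordinates, the formula for the Ricci tensor is an elliptic system for the metric. Schauder estimates therefore bound all $v$-derivatives of $F_{a\bar b}$, and hence of $F$.

\emph{The transverse direction.} The identity $\abs{d\zeta}^2=h^{1\bar1}$ reads
\begin{equation}\label{MA}
F_{\zeta\bar\zeta}=\frac1{h^{1\bar1}\circ z}+\sum_{a,b}F_{\zeta\bar b}\,F^{\bar ba}\,F_{a\bar\zeta} ,
\end{equation}
where $F^{\bar ba}$ is the inverse of $F_{a\bar b}$. The first term on the right has bounded derivatives of all orders. Say that a function has \emph{regularity} $s$ if each of its $v$-derivatives is bounded in the H\"older space $\C^s$ of the variable $\zeta$, uniformly in $v$. Interpolating between the joint $\C^3$ bound and the bounds on all $v$-derivatives shows that $F$ has regularity $\frac52$. Suppose that $F$ has regularity $s>2$, with $s\notin\Z$. Then the right side of \eqref{MA} has regularity $s-1$. Differentiate \eqref{MA} in $v$ and apply the Schauder estimate for the Laplacian in $\zeta$. This shows that $F$ has regularity $s+1$. So all derivatives of $F$ are bounded.
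\end{proof}

Theorem~\ref{geometry} follows from Lemma~\ref{complete} and Proposition~\ref{higher}. For completeness, note that a path of finite length in a leaf also has finite length in $M$, so it eventually remains in the middle of one plaque.

\section{Toeplitz Operators}\label{Toeplitz}
Let $(X,\omega)$ be a complete \Kahler\ manifold with Ricci form $\rho$.

\begin{definition}
A \emph{quantum line bundle} at $\hbar$ is a Hermitian holomorphic line bundle $E\to X$ with curvature form $\hbar^{-1}\omega-\frac12\rho$. Let $\Hi(X,E)$ be its space of holomorphic $L^2$ sections, and $\Pi$ the projection onto that space. The \emph{Toeplitz operator} of a bounded function $f$ is $T_f:=\Pi f\Pi$.
\end{definition}

The tensor product of a prequantum line bundle with a square root of the canonical bundle is a quantum line bundle, but neither factor needs to exist on its own. Equation \eqref{BK} becomes
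\begin{equation}\label{Box}
\Box=\nb^*\nb+\hbar^{-1}+\tfrac12\Ric ,
\end{equation}
so $\Box\ge\frac1{2\hbar}$ as soon as $\hbar\abs\Ric\le1$.

\subsection{The Expansion}
\begin{prop}\label{expansion}
There are bidifferential operators $C_j$, given by universal contractions of covariant derivatives and curvature, with the following property. For each $N$ there is an integer $k=k(N)$ such that, if $\dim X$, the curvature, and its first $k$ derivatives are bounded by $R$, then
\[ \Bigl\lVert T_fT_g-\sum_{j=0}^N\hbar^jT_{C_j(f,g)}\Bigr\rVert\le c(N,R)\,\hbar^{N+1}\norm f_{\C^k}\norm g_{\C^k} \]
for $\hbar\le\hbar_0(R)$. The first terms are $C_0(f,g)=fg$, $C_1=-\Gamma$, and
\begin{equation}\label{C2}
C_2(f,g)=\tfrac12\langle\nb\db g,\nb\db\bar f\rangle+\tfrac12\langle\Ric\db g,\db\bar f\rangle .
\end{equation}
\end{prop}
\begin{proof}
Take $\hbar_0\le1$ small enough that $\Box\ge\frac1{2\hbar}$. Let $\psi,\psi'\in\Hi(X,E)$ be unit vectors, and put $\alpha:=\psi\,\db g$ and $\alpha':=\psi'\db\bar f$. Then
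\begin{equation}\label{Hankel}
\langle(T_{fg}-T_fT_g)\psi,\psi'\rangle=\langle(1-\Pi)g\psi,\bar f\psi'\rangle=\hbar\,\langle(\hbar\Box)^{-1}\alpha,\alpha'\rangle .
\end{equation}
I will invert $\hbar\Box$ on an explicit family of forms.

Let $\epsilon:=\sqrt\hbar$ and $\Psi_j:=\epsilon^j\nabla^j\psi$. This is a symmetric tensor, because all curvatures have type $(1,1)$. On $E$-valued tensors, in a unitary frame,
\begin{equation}\label{commutator}
\nabla_{\bar b}\nabla_a=\nabla_a\nabla_{\bar b}-\hbar^{-1}\delta_{ab}+(\text{curvature of }X) .
\end{equation}
Since $\nb\psi=0$, this gives
\begin{equation}\label{lower}
\epsilon\nb\Psi_j=-j\operatorname{Sym}(\delta\otimes\Psi_{j-1})+\sum_{i<j}\epsilon^{j+1-i}c_{ji}\cdot\Psi_i ,
\end{equation}
where the $c_{ji}$ are built from derivatives of the curvature. Integrating \eqref{commutator} by parts gives
\[ \norm{\nabla s}^2\le\norm{\nb s}^2+C\hbar^{-1}\norm s^2 . \]
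By completeness, this holds for any smooth tensor $s$ with $s,\nb s\in L^2$. With \eqref{lower} and induction, it shows that each $\norm{\Psi_j}$ is bounded independently of $\hbar$.

Call a $(0,1)$-form $\epsilon^l\,b\cdot\Psi_j$ a \emph{monomial} if $b$ is a tensor that is linear in the derivatives of $g$ and polynomial in the derivatives of the curvature. Its \emph{order} is $l$ and its \emph{weight} is $l+j$. Thus $\alpha$ is a monomial of order and weight $0$. Monomials have two useful properties.

First, a monomial of order $l$ has norm $O(\epsilon^l)$.

Second, since $\psi'$ is holomorphic, integrating by parts $j$ times gives
\begin{equation}\label{pairing}
\langle\epsilon^l\,b\cdot\Psi_j,\alpha'\rangle=\epsilon^{l+j}\langle T_c\psi,\psi'\rangle ,
\end{equation}
where $c$ is the $j$-fold divergence of the contraction of $b$ with $\partial f$, up to sign.

Now $\nb^*\nb=-\nabla_a\nabla_{\bar a}$ and $\epsilon\nabla\Psi_j=\Psi_{j+1}$. So \eqref{Box} and \eqref{lower} give
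\begin{equation}\label{triangular}
\hbar\Box(b\cdot\Psi_j)=(j+1)\,b\cdot\Psi_j+\bigl(\text{monomials of order}\ge1\text{ and weight }j\text{ or }j+2\bigr).
\end{equation}
Since $j+1\ne0$, the equation $\hbar\Box\gamma=\alpha$ can be solved order by order. After finitely many steps, we have a sum $\gamma$ of monomials of even weight such that $\hbar\Box\gamma-\alpha$ consists of monomials of order at least $2N$. Because $\hbar\Box\ge\frac12$,
\[ \norm{(\hbar\Box)^{-1}\alpha-\gamma}=O(\hbar^N). \]
Insert $\gamma$ in \eqref{Hankel} and use \eqref{pairing}. The monomials of weight $2j-2$ give the term $\hbar^jT_{C_j}$, and those of weight at least $2N$ go into the remainder. Only finitely many derivatives have been used, so this proves the estimate.

It remains to find the terms of weight $0$ and $2$. Write $a:=\db g$, and let
\[ \beta:=\nb^*\nb\alpha=-\nabla_b(\psi\,\nabla_{\bar b}a) . \]
By \eqref{commutator}, $\nabla_{\bar c}\beta$ equals $\hbar^{-1}\psi\,\nabla_{\bar c}a$ plus $\hbar$-independent tensors contracted with $\psi$ and $\nabla\psi$. Hence $\hbar^2\nb^*\nb\beta=\hbar\beta$ modulo monomials of weight $4$. It follows that
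\[ \gamma_1:=\alpha-\tfrac\hbar2\beta-\tfrac\hbar2\Ric\alpha \]
satisfies $\hbar\Box\gamma_1=\alpha$ modulo monomials of weight $4$. Equation \eqref{triangular} never lowers the weight, so all further corrections have weight at least $4$. Finally,
\[ \langle\gamma_1,\alpha'\rangle=\langle\alpha,\alpha'\rangle-\tfrac\hbar2\langle\nb\alpha,\nb\alpha'\rangle-\tfrac\hbar2\langle\Ric\alpha,\alpha'\rangle , \]
which gives $C_1$ and $C_2$.
\end{proof}

\subsection{Half-Forms}
Taken separately, the two terms of \eqref{C2} involve the connection of $X$ and are not natural. Their sum is.

\begin{lem}\label{Bochner}
On any \Kahler\ manifold, $C_2=\frac12B$.
\end{lem}
\begin{proof}
Denote covariant derivatives in a unitary frame by subscripts, applied from left to right. Then $\Gamma(f,g)=f_kg_{\bar k}$ and
\[ \Delta\Gamma(f,g)=f_{k\bar jj}\,g_{\bar k}+f_{k\bar j}\,g_{\bar kj}+f_{kj}\,g_{\bar k\bar j}+f_k\,g_{\bar k\bar jj} . \]
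Derivatives of the same type commute, so $f_{k\bar jj}=(\Delta f)_k$. Applying \eqref{BK} for the trivial bundle to $\db g$ gives $g_{\bar k\bar jj}=(\Delta g)_{\bar k}+(\Ric\db g)_{\bar k}$. Substituting these in \eqref{B} leaves
\[ B(f,g)=f_{kj}\,g_{\bar k\bar j}+f_k\,(\Ric\db g)_{\bar k}=2\,C_2(f,g) .\qedhere \]
\end{proof}

This is Bochner's formula, and it is where half-forms matter. If we twisted by the $s$th power of the canonical bundle instead, the same computation would give
\begin{equation}\label{spower}
C_2(f,g)=\tfrac12B(f,g)+(\tfrac12-s)\langle\Ric\db g,\db\bar f\rangle .
\end{equation}
The last term is not natural; see Section~\ref{Kuga}.

\section{The Algebra}\label{Algebra}
\subsection{Realizations}
Let $M$ be an object of $\mathsf{KP}$.

\begin{definition}
A \emph{quantum realization} of $M$ at $\hbar$ is a triple $(X,\varphi,E)$. Here $X$ is a connected, complete \Kahler\ manifold, $\varphi:X\to M$ is a holomorphic Poisson map, and $E$ is a quantum line bundle on $X$ at $\hbar$.
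\end{definition}

If $Y$ is a leaf, then $H_2(\Yt)=\pi_2(Y)$ for the universal cover $\Yt$. So \eqref{BS} says exactly that $\Yt$ has a quantum line bundle, which is then unique up to isomorphism. By Theorem~\ref{geometry}, every Bohr-Sommerfeld leaf gives a quantum realization in this way. Conversely:

\begin{lem}\label{image}
The image of a quantum realization is a Bohr-Sommerfeld leaf $Y$. The map $\varphi:X\to Y$ is a fiber bundle, on which the orthogonal complement of the fibers is a flat symplectic connection.
\end{lem}
\begin{proof}
The map $T\varphi$ carries the inverse metric of $X$ to $h$. By positivity, its image at each point is the tangent space of the leaf, and it is an isometry from the complement of its kernel onto that space.

Let $n$ be the largest rank of $h$ on $\varphi(X)$. The set where $h\circ\varphi$ has rank $n$ is open. On it, in any chart of $M$, the function $\log\sigma_n(h\circ\varphi)$ has locally bounded gradient by Lemma~\ref{curv}, with a bound that persists up to the boundary of the set. So the set is also closed, and the rank is constant. As in Lemma~\ref{complete}, every path in $X$ then maps to an integral curve of a time-dependent combination of Hamiltonian vector fields. Hence $\varphi(X)$ lies in one leaf $Y$.

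Thus $\varphi:X\to Y$ is a Riemannian submersion. Since $X$ is complete, it is a fiber bundle, and horizontal lifts of paths exist. The horizontal distribution is spanned by the Hamiltonian vector fields of pulled back functions. Because $\varphi$ is Poisson, it is involutive and its parallel transport is symplectic.

A sphere in $Y$ therefore lifts to a horizontal sphere in $X$ of the same symplectic area. The vertical bundle is flat as a symplectic vector bundle along the lift, so the Chern numbers agree as well. The existence of $E$ now implies \eqref{BS}.
\end{proof}

The next estimate does not depend on the particular map $\varphi$.

\begin{lem}\label{Cauchy}
Suppose that $\dim X$, the curvature of $X$, and its first $k$ derivatives are bounded by $R$. Then for any holomorphic Poisson map $\varphi:X\to M$ with $X$ complete,
\[ \norm{f\circ\varphi}_{\C^k}\le c'(k,R)\,c''(k,M)\,\norm f_{\C^k} . \]
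\end{lem}
\begin{proof}
The norm of $T\varphi$ is bounded by a constant depending only on $h$. So there is a radius $r_M\le1$ such that $\varphi$ maps every ball of radius $r_M$ into a plaque of one of finitely many fixed charts. Take a holomorphic chart on $X$ as in Section~\ref{Prelim}, and shrink it by a factor comparable to $r_M$. In these charts $\varphi$ is a bounded holomorphic map, so Cauchy's estimates bound its derivatives. The bounds on the metric convert these into bounds on covariant derivatives of $f\circ\varphi$.
\end{proof}

\subsection{The Functor}
Let $k:=k(2)$ be the integer from Proposition~\ref{expansion}. Say that $X$ has \emph{size} at most $R$ if its dimension, its curvature, and the first $k$ derivatives of its curvature are bounded by $R$. Choose once and for all a function $R(\hbar)$ that tends to $\infty$ as $\hbar\to0$, so slowly that for small $\hbar$,
\begin{equation}\label{slow}
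\hbar\le\hbar_0(R(\hbar))\quad\text{and}\quad c(2,R(\hbar))\,c'(k,R(\hbar))^2\le\hbar^{-1/2} .
\end{equation}
The essential point is that none of these constants refers to $M$.

\begin{definition}
A quantum realization at $\hbar$ is \emph{admissible} if $X$ has size at most $R(\hbar)$. For $f\in\C(M)$, let
\[ Q_\hbar(f):=\bigoplus_{(X,\varphi,E)}T_{f\circ\varphi} , \]
where the sum is over the isomorphism classes of admissible realizations. Let $\A_\hbar(M)$ be the \cs-algebra generated by these operators.
\end{definition}

Each summand is a compression of a representation of $\C(M)$, so $Q_\hbar$ is unital and completely positive. In particular it is a contraction and preserves adjoints. (If there are no sections, the algebra is $0$.)

\begin{proof}[Proof of Theorem \ref{main}, parts \textup{(1)} and \textup{(2)}]
Let $\Phi:M\to N$ be a morphism. Admissibility is a property of $X$ alone. So if $(X,\varphi,E)$ is an admissible realization of $M$, then $(X,\Phi\circ\varphi,E)$ is one of $N$. For any noncommutative polynomial $p$, it follows that
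\[ \norm{p(Q_\hbar(f_1\circ\Phi),\dots,Q_\hbar(f_r\circ\Phi))}\le\norm{p(Q_\hbar(f_1),\dots,Q_\hbar(f_r))} . \]
Hence $Q_\hbar(f)\mapsto Q_\hbar(f\circ\Phi)$ extends uniquely to a $*$-homomorphism $\A_\hbar(\Phi)$. Identities and compositions are respected on generators, so this is a functor.

For (2), apply Proposition~\ref{expansion} with $N=2$ to $f\circ\varphi$ and $g\circ\varphi$ on each admissible realization. By Lemma~\ref{Bochner} and naturality,
\[ C_1(f\circ\varphi,g\circ\varphi)=-\Gamma(f,g)\circ\varphi,\qquad C_2(f\circ\varphi,g\circ\varphi)=\tfrac12B(f,g)\circ\varphi . \]
By Lemma~\ref{Cauchy} and \eqref{slow}, the remainder is at most $c''(k,M)^2\,\hbar^{5/2}\norm f_{\C^k}\norm g_{\C^k}$ on every realization.
\end{proof}

\subsection{Bohr-Sommerfeld Conditions}
By Theorem~\ref{geometry}, all leaves of $M$ have size at most some $R_M$. So for small $\hbar$, the universal cover of \emph{every} Bohr-Sommerfeld leaf is an admissible realization. This is what keeps the algebra from being too small.

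\begin{proof}[Proof of Theorem \ref{main}, part \textup{(3)}]
Suppose that a nonempty open set misses the Bohr-Sommerfeld leaves for infinitely many $\hbar\in I$. By Lemma~\ref{image}, $Q_\hbar(f)=0$ at those values for any $f$ supported in that set.

Conversely, suppose that these leaves become dense. The points where $h$ has locally constant rank are dense, so it is enough to show that $\liminf\norm{Q_\hbar(f)}\ge\abs{f(x_0)}$ at each such point $x_0$. Choose points $x_\hbar\to x_0$ lying on Bohr-Sommerfeld leaves $Y_\hbar$.

Near $x_0$ the leaves form a smooth family of complex submanifolds. So $Y_\hbar$ contains an embedded holomorphic coordinate ball of fixed radius about $x_\hbar$, with \Kahler\ potential $F=\abs w^2+O(\abs w^3)$ uniformly. Lift this ball to $\Yt_\hbar$. There $E$ has a holomorphic frame of squared norm $u\,e^{-F/\hbar}$, where $u$ is bounded above and below independently of $\hbar$. Multiply this frame by a fixed cutoff function, equal to $1$ near $w=0$ and with small support, and normalize to get a unit vector $\xi$.

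Then $\norm{\db\xi}$ is exponentially small, and $\norm{(1-\Pi)\xi}\le\sqrt{2\hbar}\,\norm{\db\xi}$ by \eqref{Box}. Also, $\abs\xi^2$ concentrates at $w=0$, so $\norm{(f-f(x_0))\xi}\to0$. Hence $\norm{\Pi\xi}\to1$ and $\norm{(T_f-f(x_0))\Pi\xi}\to0$.
\end{proof}

Parts (2) and (3) show that the norm of any polynomial in the $Q_\hbar(f)$ converges along $I$ to the norm of the same polynomial in $\C(M)$. This gives the continuous field over $I\cup\{0\}$. Part (1) gives the homomorphisms of fields.

For the last part, recall how monodromy is described at regular points \cite{c-f}. Let $S$ be a small transversal to the leaves. A sphere $\sigma$ in the leaf $Y_x$ through $x\in S$ can be displaced to the neighboring leaves. Its area is then a smooth function $A_\sigma$ on $S$ near $x$, and its monodromy is $dA_\sigma(x)$. These covectors form a group $N_x\subset T^*_xS$. If $M$ is integrable, then the groups $N_x$ are discrete, locally uniformly in $x$.

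\begin{proof}[Proof of Theorem \ref{main}, part \textup{(4)}]
Given a nonempty open set, take a transversal $S$ inside it, small enough that the groups $N_x$ are uniformly discrete. Let $r$ be the largest rank of $N_x$ on $S$. Displacing spheres shows that the set where this rank is attained is open. On that set, uniform discreteness gives a positive lower bound for the covolume of $N_x$ in its linear span. Choose $x_0$ where the covolume is less than $\frac32$ times its infimum.

Let $\sigma_1,\dots,\sigma_r$ be spheres giving a basis of $N_{x_0}$. For $x$ near $x_0$, the covectors $dA_{\sigma_j}(x)$ span a sublattice of $N_x$. Comparing covolumes, its index is less than $2$, so they are a basis. Hence $\pi_2(Y_x)$ is generated by the displaced $\sigma_j$ together with spheres of trivial monodromy. By hypothesis, $Y_x$ is then Bohr-Sommerfeld as soon as
\[ A_{\sigma_j}(x)\in2\pi\hbar\,\bigl(\Z+\tfrac12\langle c_1,\sigma_j\rangle\bigr),\qquad j=1,\dots,r . \]
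The map $(A_{\sigma_1},\dots,A_{\sigma_r})$ is a submersion near $x_0$, so there is a solution within $O(\hbar)$ of $x_0$.
\end{proof}

\subsection{Convolution}
Define the \emph{reduced} algebra $\A^{\mathrm r}_\hbar(M)$ and maps $Q^{\mathrm r}_\hbar$ in the same way, using only the universal covers of the Bohr-Sommerfeld leaves. For small $\hbar$, this is a quotient of $\A_\hbar(M)$. The proof of part (3) used only these realizations, so it holds for $Q^{\mathrm r}_\hbar$ too.

\begin{thm}\label{reduced}
For $f,g\in\C^\infty(M)$ and every $N$, on each Bohr-Sommerfeld leaf $Y$,
\[ T_fT_g=\sum_{j=0}^N\hbar^jT_{C_j(f,g)}+O(\hbar^{N+1}) . \]
The remainder, and the coefficients with all their leafwise derivatives, are bounded uniformly in $Y$.

Each element of $\A^{\mathrm r}_\hbar(M)$ is a family of polarized sections over the fundamental groupoids $(\Yt\times\Yt)/\pi_1(Y)$ of these leaves, and the product is convolution.
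\end{thm}
\begin{proof}
The first statement follows from Theorem~\ref{geometry}, Lemma~\ref{Cauchy} and Proposition~\ref{expansion}.

The Hilbert space $\Hi(\Yt,E)$ has a reproducing kernel. So every bounded operator on it has an integral kernel, which is a section of $E\boxtimes\bar E$ that is holomorphic in the first variable and antiholomorphic in the second. Products are given by absolutely convergent integrals over $\Yt$. Since $E$ is unique, $\pi_1(Y)$ acts projectively on it, and so acts on $E\boxtimes\bar E$. The operators $T_f$ commute with the projective action, and therefore so does the algebra they generate. Its kernels thus descend to the fundamental groupoid, where composition is convolution.
\end{proof}

Suppose that $M$ is integrable, with source-simply connected symplectic groupoid $\Sigma$. Dividing $\Sigma|_Y$ by the identity components of its isotropy groups gives the fundamental groupoid of $Y$. Wherever the polarization of \cite[\S8.3]{haw} is regular, it is the inverse image of the polarization just used. So $\A^{\mathrm r}_\hbar(M)$ is a twisted polarized convolution algebra over the Bohr-Sommerfeld part of $\Sigma$, with the half-forms taken leaf by leaf. The algebra $\A_\hbar(M)$ is its counterpart completed over realizations.

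\section{Examples}\label{Examples}
\subsection{Symplectic and Trivial}
Summing over many realizations might seem to make the algebra too large. It does not in the two cases where the answer is known in advance.

\begin{prop}\label{values}
If $h=0$, then $\A_\hbar(M)=\C(M)$ for small $\hbar$. If $M$ is a simply connected compact \Kahler\ manifold with a quantum line bundle $E_M$ at $\hbar$, and $\hbar$ is small, then
\[ \A_\hbar(M)=\End H^0(M,E_M) . \]
\end{prop}
\begin{proof}
In the first case the leaves are points. By Lemma~\ref{image}, every $T_{f\circ\varphi}$ is a value of $f$ times the identity, and every value occurs.

In the second case, Lemma~\ref{image} identifies any realization symplectically with a product $M\times Z$. The complex structure is the sum of that of $M$ and a family $J_y$, $y\in M$, of compatible complex structures on $Z$. Integrability implies that for each $z\in Z$, the map $y\mapsto J_y(z)$ is holomorphic into the Siegel domain of $T_zZ$. That is a bounded domain and $M$ is compact, so the map is constant. Hence $X$ is a \Kahler\ product. The bundle $E\otimes\varphi^*E_M^{-1}$ has curvature pulled back from $Z$, and $M$ is simply connected, so the bundle itself is pulled back from $Z$. Therefore $T_{f\circ\varphi}=T_f\otimes1$ in every realization. The Toeplitz operators exhaust $\End H^0(M,E_M)$; see \cite{bms}.
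\end{proof}

\subsection{Foliations by Curves}
A singular holomorphic foliation by curves on a compact complex manifold is a holomorphic bundle map $\mathcal L\to T^{1,0}M$ from a line bundle. Any Hermitian metric on $\mathcal L$ gives a non-negative \Kahler-Poisson structure. Locally, $h=u\,V\otimes\bar V$, where $V$ is a holomorphic vector field and $u>0$. The function $u$ can also be allowed to vanish on an arbitrary closed set.

If no leaf is a sphere, then every leaf is aspherical, and so is Bohr-Sommerfeld for all $\hbar$. Theorem~\ref{main} then applies along every sequence, whatever the singularities and the dynamics of the foliation.

\begin{example}
Any non-negative Poisson structure on $S^2$ with at least one zero is of this kind. The zero set can be any nonempty closed set, and the leaves can have infinite topology.
\end{example}

\begin{example}
On a compact regular Poisson manifold of rank $2$, a Riemannian metric gives the leaves conformal structures. Isothermal coordinates can be chosen smoothly in the transverse parameters, so this is an object of $\mathsf{KP}$.
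\end{example}

\subsection{Abelian}
If $V_1,\dots,V_r$ are commuting holomorphic vector fields on a compact complex manifold, then $h=\sum V_j\otimes\bar V_j$ is \Kahler-Poisson. The leaves are flat, so all values of $\hbar$ are allowed. For example, a smooth compact toric variety has such a structure whose leaves are the orbits of the complex torus. The inclusions of the orbit closures are morphisms, and $\A_\hbar$ turns them into quotient maps. The torus acts by morphisms too, and so acts on $\A_\hbar(M)$ by automorphisms.

\subsection{Families of Abelian Varieties}\label{Kuga}
Let $\Phi:M\to N$ be a non-isotrivial smooth family of polarized abelian varieties over a compact curve, such as the Kuga family over a Shimura curve. The polarization gives a closed, non-negative $(1,1)$-form on $M$, whose kernel is the flat horizontal distribution. Adding the pull-back of a \Kahler\ form on $N$ makes $M$ \Kahler\ and $\Phi$ a holomorphic Poisson map.

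This morphism is not locally a \Kahler\ product. For a pulled back function $g$, the tensor $\nb\db g$ acquires a vertical component, given by the Kodaira-Spencer tensor of the family. By Lemma~\ref{Bochner}, the horizontal Ricci curvature drops by exactly the same amount. So the last term of \eqref{spower} is not natural for $\Phi$. Among the powers of the canonical bundle, only the square root makes the second order term natural.

\subsection{Twistor Space}
Hawkins asked whether the distribution
\[ \mathcal P=T(\mathsf t,\mathsf s)^{-1}\bigl(T^{0,1}M\times T^{1,0}M\bigr) \]
on the symplectic groupoid can fail to have constant rank. It can. Let $M=T^4\times S^2$ be the twistor space of a flat torus, with the Poisson structure given by an area form on the twistor lines. Then $\Sigma=T^*T^4\times S^2\times S^2$. At a point over $(p,q)\in S^2\times S^2$, the distribution $\mathcal P$ contains the vectors on $T^4$ that have type $(0,1)$ for $J_p$ and type $(1,0)$ for $J_q$. These are nonzero exactly when $p$ and $q$ are antipodal, so the rank jumps there. Theorem~\ref{main} applies nevertheless.

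\section{Outlook}\label{Outlook}
For non-negative \Kahler-Poisson manifolds, prequantization, polarization and half-forms do produce a strict deformation quantization, and they produce it functorially. Several things are left open.

How high is the order? The coefficients $C_j(f,g)$ in Theorem~\ref{reduced} are smooth on $M$ for $j\le2$, and for all $j$ when the rank is constant. In general I have only shown that the higher ones are bounded and smooth along the leaves. An infinite order quantization of $\C^\infty(M)$ would need further corrections to the half-form metric, and I do not know whether natural ones exist.

Can $\hbar$ vary continuously? When all leaves are Bohr-Sommerfeld for all $\hbar$, the estimates hold on an interval. I have not proved that the norms are continuous at $\hbar\neq0$.

How canonical is the completion? The functor depends on the one universal choice of $R(\hbar)$, although the reduced algebra and the values in Proposition~\ref{values} do not.

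What about other polarizations? Non-negativity is used both in Glaeser's inequality and in the lower bound for $\Box$. For an indefinite polarization, the quantum algebra should come from higher cohomology, and both steps would need a replacement.

\begin{thebibliography}{99}
\bibitem{bms} M.~Bordemann, E.~Meinrenken, M.~Schlichenmaier, Toeplitz quantization of \Kahler\ manifolds and $gl(N)$, $N\to\infty$ limits, \emph{Comm.\ Math.\ Phys.}\ 165 (1994).
\bibitem{cha} L.~Charles, Semi-classical properties of geometric quantization with metaplectic correction, \emph{Comm.\ Math.\ Phys.}\ 270 (2007).
\bibitem{c-f} M.~Crainic, R.~L.~Fernandes, Integrability of Poisson brackets, \emph{J.\ Differential Geom.}\ 66 (2004).
\bibitem{c-z} M.~Crainic, C.~Zhu, Integrability of Jacobi and Poisson structures, \emph{Ann.\ Inst.\ Fourier} 57 (2007).
\bibitem{clm} C.~Cren, J.-M.~Lescure, O.~Mohsen, Symplectic algebroids, groupoid Toeplitz operators and deformation quantization, arXiv:2604.10370.
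\bibitem{dem} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, Chapters VII and VIII.
\bibitem{f-p} C.~Fefferman, D.~H.~Phong, On positivity of pseudo-differential operators, \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA} 75 (1978).
\bibitem{fei} B.~H.~Feintzeig, Quantization as a categorical equivalence for Hilbert bimodules and Lagrangian relations, arXiv:2602.15188.
\bibitem{haw3} E.~Hawkins, Quantization of multiply connected manifolds, \emph{Comm.\ Math.\ Phys.}\ 255 (2005).
\bibitem{haw} E.~Hawkins, A groupoid approach to quantization, \emph{J.\ Symplectic Geom.}\ 6 (2008); arXiv:math/0612363.
\bibitem{haw2} E.~Hawkins, An obstruction to quantization of the sphere, \emph{Comm.\ Math.\ Phys.}\ 283 (2008); arXiv:0706.2946.
\bibitem{j-k} J.~Jost, H.~Karcher, Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen, \emph{Manuscripta Math.}\ 40 (1982).
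\bibitem{kar} A.~V.~Karabegov, Formal symplectic groupoid of a deformation quantization, \emph{Comm.\ Math.\ Phys.}\ 258 (2005).
\bibitem{kar2} A.~V.~Karabegov, Star products with separation of variables admitting a smooth extension, \emph{Lett.\ Math.\ Phys.}\ 101 (2012).
\bibitem{kor} Yu.~A.~Kordyukov, Berezin-Toeplitz quantization on symplectic manifolds of bounded geometry, \emph{Math.\ Notes} 112 (2022).
\bibitem{lan} N.~P.~Landsman, Functorial quantization and the Guillemin-Sternberg conjecture, in \emph{Twenty Years of Bia\l owie\.za}, World Scientific, 2005.
\bibitem{m-m} X.~Ma, G.~Marinescu, Berezin-Toeplitz quantization on \Kahler\ manifolds, \emph{J.\ Reine Angew.\ Math.}\ 662 (2012).
\bibitem{n-w} A.~Nijenhuis, W.~B.~Woolf, Some integration problems in almost-complex and complex manifolds, \emph{Ann.\ of Math.}\ 77 (1963).
\bibitem{t-y} G.~Tian, S.-T.~Yau, Complete \Kahler\ manifolds with zero Ricci curvature I, \emph{J.\ Amer.\ Math.\ Soc.}\ 3 (1990).
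\end{thebibliography}

\end{document}
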